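\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Non-ideal Malkus-Lorenz water wheels: Synchronization and Model Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global synchronization for water wheels that do not obey the
Lorenz equations. The cups may leak nonlinearly, run dry, and overflow,
and the wheel may have dry friction and a changing moment of inertia. A
model that receives only the angular velocity converges exponentially to
the wheel whenever the coupling satisfies $K>\sigma(\Gamma-1)$, where
$\Gamma$ is given by an explicit formula. For constant inertia and a
centered uniform stream of half-width between $30^\circ$ and $150^\circ$,
this is the exact worst-case threshold, and the ideal wheel attains it.
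For narrower streams $\Gamma$ is optimal up to a factor $\ee$ in the worst
stream position, and overflow can raise the threshold above its Lorenz
value by an arbitrarily large factor. We also show how the synchronization
error measures the torque that a model leaves out.
\end{abstract}

\maketitle

\section{Introduction}

The equations that Lorenz extracted from the theory of
convection\cite{Lorenz} have become a standard testing ground for ideas
about chaos. One such idea is that a chaotic system can be reconstructed
by feeding one measured variable to a copy of it.\cite{Pecora} The Malkus
water wheel\cite{Malkus,Strogatz,Matson} lets one try this on a machine,
because under idealized conditions it obeys the Lorenz equations exactly.

Illing, Fordyce, Saunders, and Ormond\cite{Illing} built such a wheel and
used synchronization to test it. They proved that a Lorenz model, coupled
with strength $K$ to the angular velocity of an ideal wheel, converges if
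\begin{equation}\label{old}
4K>\sigma^2+2\sigma\rho+2\rho^2-4\sigma ,
\end{equation}
which asks for $K\approx2260$ at their parameters $\sigma\approx2.5$,
$\rho\approx66$. They left open how to find the source of the small error
that remains in an experiment.

Other sufficient conditions are known for networks,\cite{Belykh} for noisy
observations,\cite{Law} and for unknown
parameters.\cite{Illing2,Carlson,Ahmad} These results are for ordinary
differential equations, and they apply to a wheel only through its
reduction to the Lorenz system. The reduction survives an asymmetric or
unsteady inflow in modified form,\cite{Mishra,Bhatt} but it fails when the
leakage is nonlinear, for instance when cups run dry or overflow. The state
is then the whole distribution of water around the rim. Non-ideal wheels
have been simulated,\cite{Tylee} but we know of no synchronization theorem
for them.

In this paper we prove such a theorem and determine when it is sharp.
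Section~\ref{sec:setup} describes the class of wheels. In
Sec.~\ref{sec:model} we set up their equations and derive the main tool, a
bound on the response of the gravitational torque to a change in the
wheel's motion. Section~\ref{sec:sync} contains the synchronization proof,
the lower bounds, and a quantitative form of the synchronization test. A
discussion follows in Sec.~\ref{sec:discussion}. All results are analytic,
and experimental numbers are quoted from Ref.~\onlinecite{Illing}.

\section{Physical Setup\label{sec:setup}}

An ideal wheel has linear leakage, purely viscous damping, and constant
inertia. We relax all three properties.

First, let $f(m)$ be the outflow from a cup that holds mass $m$ per unit
angle, with $0\le m\le m_c$ and a capacity $m_c$ that may be infinite. We
require only that $f(0^+)\ge0$ and that, for some $k>0$,
\begin{equation}\label{slope}
f(m')-f(m)\ge k\,(m'-m),\qquad m'>m .
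\end{equation}
Jumps in the graph of $f$ are filled in. A downward vertical half-line is
attached at $m=0$, so that an empty cup loses no more than it receives. An
upward one is attached at a finite $m_c$, so that a full cup sheds the
excess. Thus $f(m)-km$ is a maximal monotone graph and $0\in f(0)$.

This class includes Torricelli's law $f\propto\sqrt m$ with finite
capacity. It also includes the law measured in Ref.~\onlinecite{Illing},
in which the volume decreases at the rate
$k(\text{volume}+4\ \text{cm}^3)$ with $k=0.10$~s$^{-1}$. By that law a cup
holding 10~cm$^3$ empties in about 12.5~s, comparable to the reported
oscillation period of about 14~s. Beyond that time the linear description
would assign the cup a negative mass.

Second, in addition to viscous damping we allow any nondecreasing friction
torque $h$, with jumps filled in and $0\in h(0)$. Dry friction,
$h=h_0\sgn(\omega)$, is the main example.

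Third, with nonlinear leakage the total mass of water need not approach a
constant, so we keep its contribution to the moment of inertia.

The inflow $Q(\theta)\ge0$ is any function of bounded variation, with
$\theta$ measured from the top. By a \emph{uniform stream} we mean $Q=Q_0$
for $|\theta-\gamma|\le\theta_0<\pi$ and $Q=0$ elsewhere. A stream is
\emph{centered} if it is symmetric about the top and $\int Q\cos\theta\,d\theta>0$.

\section{The Model\label{sec:model}}

\subsection{Derivation}

We use the usual continuum balance of mass and angular
momentum.\cite{Strogatz,Illing} Finitely many cups are treated in the
Appendix. Let $R$ be the radius, $\alpha$ the tilt, $I_0$ a reference
moment of inertia, and $\nu$ the viscous coefficient, including the term
$Q_{\rm tot}R^2$ that spins up the incoming water. Measure time in units of
$1/k$ and mass in units of $k\nu/(Rg\sin\alpha)$, and put $x=\omega/k$ and
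$\sigma=\nu/(kI_0)$. Then \eq{slope} holds with $k=1$, and
\begin{align}
\partial_t m+x\,\partial_\theta m&\in Q(\theta)-f(m),\label{mass}\\
J(M)\,\dot x&\in\sigma(y-x)-h(x)+u(t)+d(t),\label{rot}
\end{align}
where
\begin{equation}
y=\int m\sin\theta\,d\theta,\qquad M=\int m\,d\theta,\qquad J(M)=j_0+j_1M .
\end{equation}
Integrals over $\theta$ extend around the rim, and $j_0>0$, $j_1\ge0$. The
bounded torque $u$ is known, while the bounded torque $d$ stands for
whatever the description omits. Both may be zero. Equation~(\ref{mass}) is
understood along the path of each cup, the initial mass distribution is
bounded, and differential relations hold for almost every time.

We write
\begin{equation}
q=\int Q\,d\theta,\quad V=\int|dQ|,\quad
Q_1=\int Q\,\ee^{i\theta}d\theta,\quad \rho=|Q_1|,
\end{equation}
and assume $\rho>0$. The \emph{ideal wheel} has a centered stream,
$f(m)=m$, $m_c=\infty$, $J=1$, and $h=u=d=0$. Its moment
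$Z=\int m\,\ee^{i\theta}d\theta$ obeys $\dot Z=(ix-1)Z+\rho$, and setting
$Z=\rho-z+iy$ gives the Lorenz equations
\begin{equation}\label{lor}
\dot x=\sigma(y-x),\qquad \dot y=\rho x-y-xz,\qquad \dot z=xy-z .
\end{equation}

The changing inertia will enter through one number $a\ge0$, chosen so that
along the wheel's motion
\begin{equation}\label{adef}
j_1|\dot x|\le\sigma a .
\end{equation}
An initial transient may be discarded. For constant inertia $a=0$.
Otherwise $a$ bounds $R|\dot\omega|/(g\sin\alpha)$, the ratio of the rim's
tangential acceleration to gravity in the plane of the wheel. It can be
read from data or bounded in advance (see the Appendix).

\subsection{Characterization via the Torque Response}

Write $s^\pm=\max(\pm s,0)$. The quantity that takes the place of $\rho$ for
a non-ideal wheel is
\begin{equation}\label{Gamma}
\Gamma_a=\max_{\psi,\ |b|\le a}\int\Big[\big(\sin(\theta+\psi)+b\big)\,dQ(\theta)\Big]^+ ,
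\end{equation}
where the integral is the total mass of the positive part of the signed
measure in brackets. Dropping the positive part and integrating by parts
shows that $\Gamma_a\ge\rho$.

For a uniform stream $dQ$ consists of two point masses $\pm Q_0$. If $S_1$
and $S_2$ are the values of $\sin(\theta+\psi)$ at these points, the
integral equals $Q_0\max(0,\,S_1+b,\,-S_2-b,\,S_1-S_2)$. Hence
\begin{equation}\label{tophat}
\Gamma_a=Q_0\max(1+a,\ 2\sin\theta_0),\qquad \rho=2Q_0\sin\theta_0 .
\end{equation}
We call a centered stream \emph{wide} if $\Gamma_a=\rho$. A centered
uniform stream is wide exactly when $2\sin\theta_0\ge1+a$, which for $a=0$
means $30^\circ\le\theta_0\le150^\circ$. The stream $Q=q_0+q_1\cos\theta$ is
also wide for $a=0$, since
$q_1\int|\sin(\theta+\psi)\sin\theta|\,d\theta\le\pi q_1=\rho$.

Now let $m$ and $\hat m$ solve \eq{mass} for two arbitrary velocity
histories $x$ and $\hat x$. Put $C_0=M(0)+\hat M(0)$ and
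\begin{equation}
H(t)=\int_0^t\ee^{-(t-s)}\left|\int_s^t(\hat x-x)\,d\tau\right|ds .
\end{equation}
We claim that, for every admissible leakage law and every $|b|\le a$,
\begin{align}
\left|\int(\hat m-m)(\sin\theta+b)\,d\theta\right|
&\le(1+a)C_0\ee^{-t}+\Gamma_aH(t),\label{key}\\
\int|\hat m-m|\,d\theta&\le C_0\ee^{-t}+VH(t).\label{L1}
\end{align}

The proof starts from the classical contraction property of monotone
equations,\cite{Brezis} in a form that keeps track of signs. Consider two
cups whose inflows differ by $P(s)$, and let $D(s)$ be the difference of
their masses. By \eq{slope}, $\dot D\le P-D$ where $D>0$, and
$\dot D\ge P-D$ where $D<0$. The derivative of $D^\pm$ vanishes almost
everywhere on the set where $D^\pm=0$. Therefore
\begin{equation}\label{cup}
D^\pm(t)\le\ee^{-t}D^\pm(0)+\int_0^t\ee^{-(t-s)}P^\pm(s)\,ds .
\end{equation}
Comparison with an empty cup that receives no water gives, in particular,
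\begin{equation}\label{Mbound}
M(t)\le\ee^{-t}M(0)+(1-\ee^{-t})\,q .
\end{equation}

Next fix $t$, and compare the two cups, one on each wheel, that arrive at
the angle $\theta$ at time $t$. At the earlier time $s$ their inflows
differed by
\begin{equation}
P(\theta,s)=Q(\theta-\hat\Theta)-Q(\theta-\Theta),\qquad
\Theta=\int_s^tx\,d\tau,\quad \hat\Theta=\int_s^t\hat x\,d\tau .
\end{equation}
Let $\phi(\theta)=\pm(\sin\theta+b)$. Multiply the two inequalities
(\ref{cup}) by $\phi^+$ and $\phi^-$, respectively, and add them. Since
$D\phi\le D^+\phi^++D^-\phi^-$ and $P^+\phi^++P^-\phi^-=(P\phi)^+$,
integration over $\theta$ gives
\begin{equation}\label{half}
\int(\hat m-m)\,\phi\,d\theta\le(1+a)C_0\ee^{-t}
+\int_0^t\ee^{-(t-s)}\int(P\phi)^+d\theta\,ds .
\end{equation}
For any continuous function $\chi$ with $0\le\chi\le1$,
\begin{equation}
\int\chi\phi P\,d\theta
=-\int_\Theta^{\hat\Theta}d\psi\int(\chi\phi)(\theta+\psi)\,dQ(\theta).
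\end{equation}
The family of functions in \eq{Gamma} is invariant under shifts and under a
change of sign, so the inner integral on the right is at most $\Gamma_a$ in
absolute value. The supremum over $\chi$ gives
$\int(P\phi)^+d\theta\le\Gamma_a|\hat\Theta-\Theta|$, and \eq{key} follows.
Equation~(\ref{L1}) follows from \eq{cup} and
$\int|P|\,d\theta\le V|\hat\Theta-\Theta|$.

For linear leakage without overflow, $\dot D=P-D$ holds exactly. Moreover
$\int P\,d\theta=0$ and
$\int P\ee^{i\theta}d\theta=Q_1(\ee^{i\hat\Theta}-\ee^{i\Theta})$. In that
case \eq{key} holds with $\rho$ in place of $\Gamma_a$, for every stream.

\section{Chaos Synchronization\label{sec:sync}}

We couple a model to the wheel through the angular velocity alone:
\begin{equation}\label{model}
\begin{split}
\partial_t\hat m+\hat x\,\partial_\theta\hat m&\in Q(\theta)-f(\hat m),\\
J(\hat M)\,\dot{\hat x}&\in\sigma(\hat y-\hat x)-h(\hat x)+u(t)-K(\hat x-x),
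\end{split}
\end{equation}
with $K\ge0$. For the ideal wheel this is the coupling of
Ref.~\onlinecite{Illing}. We say that synchronization \emph{fails} if, with
$d=0$, there are solutions for which $\hat x-x$ does not tend to zero.

\subsection{Proving Synchronization}

\textbf{Result 1.} \emph{Let the wheel be any of those in
Sec.~\ref{sec:setup}, let its motion satisfy \eq{adef}, and suppose that}
\begin{equation}\label{Kstar}
K>K_*=\sigma(\Gamma_a-1).
\end{equation}
\emph{Then, for every initial state of the model,}
\begin{equation}\label{iss}
\limsup_{t\to\infty}|\hat x-x|\le\frac{\limsup_{t\to\infty}|d|}{K-K_*}.
\end{equation}
\emph{If $d=0$, then $|\hat x-x|+\int|\hat m-m|\,d\theta=O(\ee^{-\lambda t})$,
where $\lambda$ is the root in $(0,1)$ of}
\begin{equation}\label{rate}
(\sigma+K-\bar J\lambda)(1-\lambda)=\sigma\Gamma_a,\qquad
\bar J=j_0+j_1\max\{q,\hat M(0)\}.
\end{equation}
\emph{For linear leakage without overflow, $\Gamma_a$ may be replaced by
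$\rho$ throughout.}

The proof is a small-gain argument.\cite{Zames} Put $\Delta=\hat x-x$ and
$b(t)=-j_1\dot x/\sigma$, so that $|b|\le a$. Since
$[J(\hat M)-J(M)]\dot x=-\sigma b\int(\hat m-m)\,d\theta$, subtracting
\eq{rot} from \eq{model} gives
\begin{equation}\label{err}
J(\hat M)\dot\Delta=\sigma\int(\hat m-m)(\sin\theta+b)\,d\theta
-(\sigma+K)\Delta-(\hat h-h)-d .
\end{equation}
Here $\hat h$ and $h$ are the actual friction torques, and
$(\hat h-h)\Delta\ge0$ by monotonicity. Define $E=|\Delta|$ and
\begin{equation}
p(t)=\frac{(1+a)C_0}{\Gamma_a}\,\ee^{-t}+\int_0^t\ee^{-(t-s)}E(s)\,ds .
\end{equation}
Exchanging the order of integration shows that
\begin{equation}\label{fubini}
H(t)\le\int_0^t\big(\ee^{-(t-\tau)}-\ee^{-t}\big)E(\tau)\,d\tau
\le\int_0^t\ee^{-(t-\tau)}E(\tau)\,d\tau .
\end{equation}
By \eq{key}, the integral in \eq{err} is therefore at most $\Gamma_ap$ in
absolute value, and
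\begin{equation}\label{coop}
J(\hat M)\dot E\le-(\sigma+K)E+\sigma\Gamma_a\,p+|d|,\qquad \dot p=E-p .
\end{equation}

The left side of \eq{rate} is larger than the right side at $\lambda=0$,
by \eq{Kstar}, and smaller at $\lambda=1$. The root thus exists. Fix $t_0$,
let $E_0=\sup_{t\ge t_0}|d|/(K-K_*)$, and consider
\begin{equation}
\bar E=E_0+C\ee^{-\lambda t},\qquad
\bar p=E_0+\frac{C\ee^{-\lambda t}}{1-\lambda}.
\end{equation}
These satisfy $\dot{\bar p}=\bar E-\bar p$. By \eq{Mbound} we have
$j_0\le J(\hat M)\le\bar J$, so \eq{rate} gives, for $t\ge t_0$,
\begin{equation}
J(\hat M)\dot{\bar E}\ge-\bar J\lambda C\ee^{-\lambda t}
\ge-(\sigma+K)\bar E+\sigma\Gamma_a\,\bar p+|d| .
\end{equation}
Choose $C>0$ so large that $\bar E\ge E$ and $\bar p\ge p$ at $t_0$. The
pair $(\bar E-E,\bar p-p)$ obeys a linear system with bounded coefficients,
nonnegative off-diagonal entries, and nonnegative forcing. It therefore
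remains nonnegative. Letting $t\to\infty$ and then $t_0\to\infty$ proves
\eq{iss}. If $d=0$, then $E$ and $p$ are $O(\ee^{-\lambda t})$, and
Eqs.~(\ref{L1}) and (\ref{fubini}) give the same rate for the water
distribution. The last assertion follows by using the linear form of
\eq{key}. Result~1 is proved.

For the ideal wheel, $-\lambda$ is an eigenvalue of the error equations
linearized about the wheel at rest. Result~1 says that with a wide stream
this one linear system bounds the error of every non-ideal wheel, along
every trajectory.

\subsection{Limits of Synchronization}

\textbf{Result 2.} \emph{(i) For a wide stream with $\rho>1$, every
admissible wheel synchronizes when $K>\sigma(\rho-1)$, and the ideal wheel
fails to do so when $0\le K<\sigma(\rho-1)$.}

\emph{(ii) For a uniform stream with $\theta_0\le30^\circ$, there are a
position $\gamma$, a cup capacity, and a level of dry friction for which
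synchronization fails whenever $0\le K<\sigma(\Gamma_0/\ee-1)$.}

\emph{(iii) Let $\rho>1$ and $0\le K<\sigma(2\rho-1)$. There are a centered
uniform stream with this $\rho$, a cup capacity, and a level of dry
friction for which synchronization fails.}

Part (i) identifies the exact worst-case threshold. In part (ii), linear
leakage without overflow would synchronize for $K>\sigma(\rho-1)$, and
$\Gamma_0/(\ee\rho)=1/(2\ee\sin\theta_0)$ is unbounded as $\theta_0\to0$.
Part (iii) shows that the width condition cannot be dropped even for a
centered stream.

Following the common practice of testing a coupling on fixed
points,\cite{Brown} we look for obstructions among steady rotations. These
have $\dot x=0$, so the inertia plays no role. At each speed $x>0$ there is
a unique steady mass profile, because by \eq{cup} one revolution contracts
the mass of a cup by the factor $\ee^{-2\pi/x}$. At $x=0$ the profile is
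$f^{-1}(Q)$. Let $T(x)$ be the value of $y$ for this profile.
Equations~(\ref{key}) and (\ref{Mbound}), with $t\to\infty$, show that $T$
is Lipschitz continuous and that $|T|\le q$.

Suppose that for some $0\le x_1<x_2$
\begin{equation}\label{chord}
T(x_1)\ge x_1,\qquad \frac{T(x_2)-T(x_1)}{x_2-x_1}>1+\frac K\sigma .
\end{equation}
With $u=0$ and dry friction $h_0=\sigma[T(x_1)-x_1]$, the wheel has a steady
state at speed $x_1$. The net torque on a model in steady rotation at speed
$\xi>0$ is
\begin{equation}
\sigma[T(\xi)-T(x_1)]-(\sigma+K)(\xi-x_1).
\end{equation}
This is positive at $x_2$ and negative for large $\xi$, so it vanishes at
some $\xi>x_2$. The model can rotate at that speed forever. Hence
\eq{chord} implies that synchronization fails.

For the ideal wheel $T(x)=\rho x/(1+x^2)$. Taking $x_1=0$, so that $h_0=0$,
and $x_2$ small gives the failure in part (i). The other half of (i) is
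Result~1.

For part (ii) we compute $T$ at slow rotation, for a uniform stream and any
leakage law. Let $m_*=f^{-1}(Q_0)$. Let $m_\downarrow(\tau)$ be the mass of
a cup draining from $m_*$ without inflow, and $m_\uparrow(\tau)$ that of a
cup filling from zero with inflow $Q_0$. By \eq{cup}, both $m_\downarrow$
and $m_*-m_\uparrow$ lie between $0$ and $m_*\ee^{-\tau}$. Also by
\eq{cup}, the steady profile equals $m_\uparrow(\tau)$ at
$\theta=\gamma-\theta_0+x\tau$ inside the stream and $m_\downarrow(\tau)$ at
$\theta=\gamma+\theta_0+x\tau$ outside it, up to errors that are
exponentially small in $1/x$. Changing variables from $\theta$ to $\tau$
and using dominated convergence gives
\begin{equation}\label{slow}
\begin{gathered}
T'(0^+)=A\sin(\gamma+\theta_0)-B\sin(\gamma-\theta_0),\\
A=\int_0^\infty m_\downarrow\,d\tau,\qquad
B=\int_0^\infty(m_*-m_\uparrow)\,d\tau .
\end{gathered}
\end{equation}
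Take $f(m)=m$ with capacity $m_c=(1-1/\ee)Q_0$. A cup then fills in unit
time, and
\begin{equation}
A=(1-1/\ee)\,Q_0,\qquad B=(1-2/\ee)\,Q_0 .
\end{equation}
The number $W=(A-B)\cos\theta_0+i(A+B)\sin\theta_0$ lies in the open first
quadrant, and $T'(0^+)=\operatorname{Im}(\ee^{i\gamma}W)$. For
$\gamma=\pi/2-\arg W$ we obtain
\begin{equation}
T'(0^+)=|W|\ge A-B=Q_0/\ee,\qquad T(0)=2m_c\sin\theta_0\sin\gamma>0 .
\end{equation}
Since $\Gamma_0=Q_0$ by \eq{tophat}, condition (\ref{chord}) holds with
$x_1=0$ and small $x_2$. This proves (ii).

For part (iii), choose $0<\xi_1<\xi_2<1$ with $\rho\xi_1>1$ and
$\rho(\xi_1+\xi_2)>1+K/\sigma$. Take $f(m)=m$ with capacity $m_c$, and put
$x_i=\xi_i\rho/m_c$. Let $\theta_0\to0$ with $\gamma=0$ and
$Q_0=\rho/(2\sin\theta_0)$. An empty cup fills in the time
$\ln[Q_0/(Q_0-m_c)]\sim2\theta_0m_c/\rho$. For small $\theta_0$ this is
less than the time $2\theta_0/x_i$ that it spends in the stream, so every
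cup leaves full. The arc under the stream contributes at most
$2\theta_0m_c$ to $T$. Consequently
\begin{equation}
T(x_i)\to T_0(x_i)=m_c\int_0^{2\pi}\ee^{-\theta/x_i}\sin\theta\,d\theta
=\frac{m_cx_i^2\,(1-\ee^{-2\pi/x_i})}{1+x_i^2}.
\end{equation}
As $m_c\to\infty$, the ratio $T_0(x_1)/x_1$ tends to $\rho\xi_1$, and the
slope of the chord of $T_0$ from $x_1$ to $x_2$ tends to
$\rho(\xi_1+\xi_2)$. Fixing first a large $m_c$ and then a small $\theta_0$
therefore gives \eq{chord}. Result~2 is proved.

Equation~(\ref{slow}) also gives lower bounds for particular wheels.
Torricelli's law $f=\sqrt{2Q_0m}$ with $m_c=Q_0/2$ satisfies \eq{slope}
with $k=1$, and has $A=Q_0/6$ and $B=5Q_0/12$. For a wide uniform stream
and $h=u=0$, its threshold therefore lies between $\sigma(7\rho/24-1)$ and
$\sigma(\rho-1)$.

\subsection{Synchronizing the Model and the Wheel}

The wheel of Ref.~\onlinecite{Illing} has a uniform stream with
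$\theta_0\approx26^\circ$, slightly too narrow to be wide. For
$\sigma=2.5$ and $\rho=66$, \eq{tophat} gives
\begin{equation}\label{number}
K_*\approx186+188\,a .
\end{equation}
This coupling suffices in the continuum description with empty cups,
overflow, and dry friction all included. It should be compared with the
value 2260 that \eq{old} requires of the ideal wheel, whose exact threshold
is 162.5.

We now ask what an observed synchronization error says about a model. Take
a model with $J=1$, $h=0$, and any admissible leakage law, for example the
Lorenz model. Assume nothing about the real wheel except that its velocity
$x$ is Lipschitz continuous and bounded. Solve the model's \eq{mass} with
this $x$ to obtain $y$, and define
\begin{equation}
d=\dot x-\sigma(y-x)-u .
\end{equation}
This is the torque that the model leaves out, whether because of its
structure or its parameters. By \eq{key}, the initial water distribution
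affects $d$ only by $O(\ee^{-t})$.

Let the measured angle, after any smoothing, have a twice continuously
differentiable error $\eta(t)$ with $|\eta|\le\varepsilon$. The model is
then driven by $x+\dot\eta$, and the observed error is
$r=\hat x-x-\dot\eta$. To avoid differentiating data we use a modulating
function,\cite{Shinbrot} that is, a smooth window $w\ge0$ of compact
support and unit integral. From the observed error we form
\begin{equation}
S=-\big[w'+(\sigma+K)\,w\big]*r ,
\end{equation}
where the star denotes convolution in time. Below, $\|\cdot\|$ is the upper
limit of the absolute value as $t\to\infty$, and $\|\cdot\|_1$ is the $L^1$
norm.

\textbf{Result 3.} \emph{For every $K\ge0$,}
\begin{equation}\label{test}
\|S-w*d\|\le\sigma\Gamma_0\|r\|
+\varepsilon\big(\|w''\|_1+\sigma\|w'\|_1+2\sigma\Gamma_0\big).
\end{equation}
\emph{For $K>K_*=\sigma(\Gamma_0-1)$, in addition,}
\begin{equation}\label{rbound}
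\|r\|\le\frac{\|d+\ddot\eta+\sigma\dot\eta\|+2\sigma\Gamma_0\varepsilon}{K-K_*}.
\end{equation}
\emph{For the Lorenz model, $\Gamma_0$ may be replaced by $\rho$.}

To see this, subtract the equations of the wheel and the model:
\begin{equation}\label{req}
\dot r+(\sigma+K)r+d=\sigma(\hat y-y)-\ddot\eta-\sigma\dot\eta .
\end{equation}
The function $H$ involves only differences of angles, and
$|\int_s^t(\hat x-x)\,d\tau|\le\int_s^t|r|\,d\tau+2\varepsilon$.
Equations~(\ref{key}) and (\ref{fubini}) thus give
\begin{equation}
|\hat y-y|\le C_0\ee^{-t}
+\Gamma_0\left(\int_0^t\ee^{-(t-s)}|r(s)|\,ds+2\varepsilon\right).
\end{equation}
Convolving \eq{req} with $w$ and moving the derivatives onto $w$ proves
\eq{test}. The same two relations give \eq{coop} for $E=|r|$, with $|d|$
replaced by $|d+\ddot\eta+\sigma\dot\eta|+2\sigma\Gamma_0\varepsilon$. The
comparison used for Result~1 then proves \eq{rbound}.

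Without noise, Result~3 makes the synchronization test necessary and
sufficient. For a fixed $K>K_*$ and uniformly continuous $d$, the error $r$
tends to zero if and only if $d$ does. One direction is \eq{rbound}. For
the other, \eq{test} gives $w*d\to0$ for arbitrarily narrow windows.

With noise, the second term in \eq{test} does not grow with $K$, and the
first is $O(1/K)$ if $\dot\eta$ and $\ddot\eta$ are bounded. If $\|S\|$
exceeds the right side of \eq{test}, noise of size $\varepsilon$ cannot
explain the error and the model is at fault. In either case $S$ determines
the window-averaged missing torque to the stated accuracy.

\section{Discussion\label{sec:discussion}}

We have extended the synchronization proof for the Malkus wheel from the
Lorenz equations to an infinite-dimensional class of non-ideal wheels. The
threshold depends on the leakage law only through its smallest slope, and
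it does not depend on the dry friction. For the ideal wheel alone, the
value $\sigma(\rho-1)$ can be obtained by an elementary estimate in three
variables, and we claim no priority for that case. What is new is that the
same value serves for every admissible wheel when the stream is wide, that
it can fail when the stream is narrow, and that $\Gamma_a$ gives a
sufficient coupling for all streams.

Residuals of coupled models have been used before to correct
parameters.\cite{Illing2,Carlson,Ahmad} Result~3 allows an arbitrary
missing torque, and so gives a deterministic way to separate model error
from bounded noise, a question raised in Ref.~\onlinecite{Illing}. It also
calls for care in reading a small error. The 1\% error reported there at
$K=100$ makes $(\sigma+K)r$ about 40\% of the amplitude of the viscous
torque $\sigma x$. That error was found at high frequencies, so the window
may remove most of it, but deciding this requires the data.

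Several questions remain. For $\theta_0<30^\circ$ we have only bracketed
the worst-case threshold. With constant inertia and the parameters of
Ref.~\onlinecite{Illing}, it lies between 162.5 and 186. Our thresholds
refer to all trajectories, including unstable steady states, so they do
not account for the synchronization of a chaotic run at $K=100$. Finally,
unequal cups and static friction that exceeds kinetic friction enter our
results only through $d$.

\appendix
\section{Solutions and finitely many cups}

For a given integrable inflow, the equation of one cup has a unique
absolutely continuous solution.\cite{Brezis} Label the cups by their
initial angles. Then \eq{cup} and the bounded variation of $Q$ show that,
for fixed initial data, $y$ and $M$ are Lipschitz functionals of the
history of $x$ on bounded time intervals. Since $h$ is monotone and
$J\ge j_0$, Picard iteration gives a unique solution of
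Eqs.~(\ref{mass}) and (\ref{rot}). It is global because $|y|\le M$ is
bounded by \eq{Mbound}.

If $u=d=0$ and $h=h_0\sgn(x)$, then
$J\,d|x|/dt\le\sigma(M-|x|)$, and so $\limsup|x|\le q$. Equation~(\ref{rot})
now shows that any $a>(j_1/j_0)(2q+h_0/\sigma)$ satisfies \eq{adef} after a
transient.

Now consider $N\ge2$ equal cups without gaps and with no other unmodelled
torque. Each cup receives the average $Q_N$ of $Q$ over an arc of length
$2\pi/N$, and $y$ and $M$ become Riemann sums. Averaging increases neither
$V$ nor $\Gamma_a$, since both are convex in $Q$ and invariant under
shifts.

Extend the initial cup masses to a step function, and evolve it by
\eq{mass} with inflow $Q_N$ and the wheel's actual velocity. At the cup
centers the result equals the true masses. Summing \eq{cup} over partitions
of the rim gives
\begin{equation}
\Var m(\cdot,t)\le\ee^{-t}\Var m(\cdot,0)+V .
\end{equation}
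The $N$-cup wheel thus satisfies \eq{rot}, with $d$ equal to $\sigma$ times
the error of the midpoint rule for $F=m\,(\sin\theta+b)$, where
$b=-j_1\dot x/\sigma$. This error is at most $(\pi/N)\Var F$, and
$\Var F\le(1+a)\Var m+M$. By \eq{iss}, the continuum model with inflow
$Q_N$ and $K>K_*$ follows the $N$-cup wheel with
\begin{equation}
\limsup_{t\to\infty}|\hat x-x|\le
\frac{\pi\sigma\,[(1+a)V+q]}{N\,(K-K_*)} .
\end{equation}

\end{document}
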